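# Existence of fixed points in the functional $f(R)$ approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a non-adaptive cutoff, the functional $f(R)$ approximation to asymptotic safety gives a second order fixed point equation on $-\infty<R<\infty$. Its known properties are conditional on the existence of a global solution. We prove that such a solution exists, for every profile $r(z)=z/(e^{az^b}-1)$ and an open set of cutoff amplitudes. We also show that the accepted large curvature behaviour, $AR^2$ on the hyperboloid and $R^{2+b}$ on the sphere, cannot belong to one pole-free solution. Our fixed points instead decay as $R^{-3}$ on the sphere. They have a finite, non-zero number of relevant operators, and their critical exponents satisfy $\theta_n=-2b\,n\ln n-(b-2)\,n\ln\ln n+O(n)$. The leading term is twice the published one.

## 1 Introduction

Asymptotic safety [1,2] asks two things of the renormalization group flow of gravity: an ultraviolet fixed point, and finitely many relevant directions there. The simplest setting in which both can be tested with infinitely many couplings is the ansatz $\Gamma_k=\int d^4x\sqrt g\,f_k(R)$ [3,4].

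Adaptive cutoffs lead to third order equations with fixed singularities. Depending on the formulation, these have no global solutions or lines of them [5], an isolated numerical solution [6], or exact quadratic solutions at special parameter values [7]. Benedetti [8] introduced a non-adaptive cutoff, which gives a second order equation. Assuming that a fixed point exists, he showed that it has finitely many relevant directions.

Mitchell, Morris and Stulga [9] joined the sphere to the hyperboloid through flat space. They derived the asymptotic behaviours $R^{2+b}$ and $AR^2$ on these two spaces, and deduced that the fixed points are at most discrete and that $\theta_n\sim-b\,n\ln n$. In their review, Morris and Stulga [10] leave existence open, and report that a numerical search found no solution on the hyperboloid. The conditional results continue to be used [11,12], but we know of no global solution of this equation in the literature.

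In this article we prove three statements about the same equation. They hold for all $a>0$ and $b\ge1$, with the endomorphism parameters of refs. [9,10], namely $\alpha_1=\alpha_2=0$ and any $\alpha_0\in(\frac13,\frac{25}{48})$.

1. For the open set of amplitudes (12), there is a fixed point $f\in C^2(\mathbb R)$ with all regularised Hessians positive. It is positive, decreasing and convex, and for some $A,B,c>0$,
$$f(R)=O(e^{-c|R|^b})+\begin{cases}AR^2,&R\to-\infty,\\ B/R^3,&R\to+\infty.\end{cases}\tag{1}$$
2. For no choice of positive amplitudes does a pole-free fixed point join $AR^2$, with $A\neq0$, to $R^{2+b}$.
3. Every pole-free fixed point satisfying (1) has a real, simple, discrete spectrum, with at least one and only finitely many relevant operators, and
$$\theta_n=-2b\,n\ln n-(b-2)\,n\ln\ln n+O(n).\tag{2}$$

The $R^{-3}$ tail arises because the solution runs alongside the pole of the lowest graviton mode. Such pole avoidance is known from the approach to convexity [13] and from Wetterich's study of graviton fluctuations [14]. Our sign argument extends to all $R$ the constraints noted at $R=0$ in sec. 2.2 of ref. [9]. The existence proof is a shooting argument based on Ważewski's principle [15]. For rigorous existence results in the scalar local potential approximation, see ref. [16].

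## 2 Flow equations

All quantities are dimensionless. We use $s=-R$, denote $d/ds$ by a dot, and write
$$q=\dot f=-f',\qquad w=f'',\qquad E=2f-sq,\qquad\text{so that}\quad \dot E=q-sw .$$
Let $\Delta$ be the modified Laplacian of ref. [10], and put $\alpha=\alpha_0$. The argument of the cutoff is $z=\Delta+\alpha R$ for scalars and $z=\Delta$ otherwise. The function $h(z)=-zr'/r$ is positive and increasing, with
$$ab\,z^b\le1+h\le ab\,z^b+b .$$

Let $\langle\cdot\rangle_j$ be the spin $j$ trace per unit volume. The flow equation [8–10] is $\partial_tf=F$, where
$$F(s,f,q,w)=T_2+T_0+J-2E,\qquad T_j=\Big\langle\frac{(2+h)\rho_j}{D_j}\Big\rangle_j,\qquad D_j=P_j+\rho_j .\tag{3}$$
The Hessians and cutoffs are
$$P_2=q\Delta-\tfrac12E,\qquad P_0=9w\Delta^2-3q\Delta+E,\qquad\rho_2=2c_Tr,\qquad\rho_0=16c_{\bar h}r,$$
and the Jacobians contribute
$$J=-\Big\langle\frac{(1+h)c_Vr}{\Delta+c_Vr}\Big\rangle_1+\Big\langle\frac{(1+h)c_{S_1}r}{\Delta+R/3+c_{S_1}r}-\frac{4(2+h)c_{S_2}r}{(3\Delta+R)\Delta+4c_{S_2}r}\Big\rangle_0'.$$
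The prime omits the constant mode on the sphere. All five amplitudes $c_\phi$ are positive. (The flat space formulae of refs. [9,10] have $1+h$ in $T_2$. Our proofs cover that variant too.)

By a *fixed point* we mean a solution $f\in C^2(\mathbb R)$ of $F=0$ for which the traces converge and no denominator vanishes on the closed spectrum. We call it *positive* if $D_0,D_2>0$ everywhere. Below, $c$ and $C$ are positive constants that may change from line to line.

## 3 Evaluating traces

The spectral data of ref. [10] can be arranged as follows.

| $j$ | $\Delta/R$ on the sphere | Multiplicity | Levels | $\delta_j$ | $e_j$ |
|---|---|---|---|---|---|
| 0 | $(n-1)(n+4)/12$ | $(n+1)(n+2)(2n+3)/6$ | $n\ge0$ | $\frac{25}{48}-\alpha$ | $\alpha-\frac12$ |
| 1 | $(n-1)(n+4)/12$ | $n(n+3)(2n+3)/2$ | $n\ge2$ | $\frac{25}{48}$ | $-\frac13$ |
| 2 | $n(n+3)/12$ | $5(n-1)(n+4)(2n+3)/6$ | $n\ge2$ | $\frac3{16}$ | $\frac13$ |

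On the sphere, $\langle\cdot\rangle_j$ is the sum over modes multiplied by $R^2/384\pi^2$. On the hyperboloid, changing the integration variable to $z$ gives
$$\langle\psi\rangle_j=\int_{\delta_js}^\infty\nu_j\,\psi\,dz,\qquad\nu_j=\frac{2j+1}{16\pi^2}(z+e_js)\tanh\Big(\pi\sqrt{12(z/s-\delta_j)}\Big).\tag{4}$$
Note that $0<\delta_0<\delta_2$, and that scalar modes on the hyperboloid have $\Delta\ge25s/48$. In flat space, $\nu_j=(2j+1)z/16\pi^2$. On all three spaces,
$$|R|\le Cz\ \text{ on the spectrum},\qquad\langle\mathbf 1_{z\le Z}\rangle_j\le CZ^2.\tag{5}$$

Traces of bounded, continuous, exponentially decaying functions are continuous at $R=0$. If $\psi$, $z\psi_z$, $z^2\psi_{zz}$ and $\psi_R$ are all $O(e^{-cz})$, then moreover
$$\langle\psi\rangle_j(R)-\langle\psi\rangle_j(0)=O(|R|).\tag{6}$$
For $R<0$ this holds because $\nu_j$ differs from its flat value by $O(s)$. For $R>0$, put $p=(n+\frac32)\sqrt{R/12}$. Then $z=p^2+O(R)$ is comparable to $p^2$, and the weights are proportional to $p^3+O(Rp)$. Up to $O(R)$, the sum is therefore the midpoint rule for $\int p^3\psi(p^2)\,dp$ with step $\sqrt{R/12}$. The error of that rule is also $O(R)$.

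## 4 Fixed point solutions

In this section the amplitudes are arbitrary.

### 4.1 Signs of the Hessians

For each spin, the set of spectral points $(R,\Delta)$ is connected, because every level on the sphere is a ray ending at $(0,0)$. Each $D_j$ therefore has one sign throughout. Letting $\Delta\to\infty$ shows that $qD_2\ge0$ and $wD_0\ge0$ for all $R$.

If $b>1$, both $D_j$ tend to $+\infty$ at $(0,0)$, so every fixed point is positive. If $b=1$, their values there are $2c_T/a-f(0)$ and $16c_{\bar h}/a+2f(0)$, which cannot both be negative. Suppose in this case that $f/s^2\to A\ne0$ as $s\to\infty$. Then $q$ and $w$ each take the sign of $A$ somewhere, so both $D_j$ have that sign. Hence $A>0$, and the fixed point is again positive.

A positive fixed point has $f'\le0$ everywhere, so it cannot grow like $R^{2+b}$ on the sphere. This proves statement 2.

### 4.2 Asymptotic analysis

Let $f$ be a positive fixed point. We write $\varepsilon$ for any quantity that is $O(e^{-c|R|^b})$.

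Consider the sphere first. Since $f$ is convex and non-increasing, $f/R^2\to0$. The $n=1$ scalar mode gives $E>-\rho_0(\alpha R)$, and therefore
$$f(R)=R^2\int_R^\infty E(x)\,x^{-3}dx\ge-\tfrac12\rho_0(\alpha R).$$
By monotonicity, $f\ge0$. The lowest tensor denominator is
$$d=\tfrac13qR-f+\rho_2(5R/6)>0,\qquad\text{and}\qquad(R^3f)'=3R^2\,[\rho_2(5R/6)-d].\tag{7}$$
As $R^2\rho_2$ is integrable at infinity, $R^3f$ tends to a limit $B\ge0$. If $q$ vanished at some point, $f$ would vanish at all larger $R$ and $T_2$ would diverge. So $q>0$ and $f>0$ everywhere, and positivity of $D_0$ at large $\Delta$ then forces $w>0$.

Now suppose that $f\ge R^{-m}$ at large $R$, for some $m\ge3$. This holds if $B>0$, and we shall verify it directly for the solutions of sec. 5. We claim that then $B>0$ and, at large $R$,
$$2\le Rw/q\le m+2,\qquad c\le d/\rho_2(5R/6)\le C.\tag{8}$$

By (7), $q\ge R^{-m-1}$. For $\gamma=2$ or $\gamma=m+2$, let $G_\gamma(R)$ be $F$ evaluated on the solution, but with $w$ replaced by $\gamma q/R$. Since $F$ decreases with $w$, $G_\gamma$ has the sign of $w-\gamma q/R$.

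In $G_\gamma$ the scalar Hessians are $2f+qR(9\gamma\mu^2-3\mu+1)\ge qR/2$, where $\mu=\Delta/R$. By (7), the tensor Hessians with $n\ge3$ also exceed $qR/2$. All these modes contribute $\varepsilon$. Write the remaining tensor term as $K/d$, where $K$ is comparable to $R^{2+b}\rho_2(5R/6)$. Convexity shows that $E$ is bounded, and $-J$ is dominated by its $n=1$ $S_2$ term. At a zero of $G_\gamma$ we thus have
$$\frac Kd=\frac{5R^2}{384\pi^2}\,[2+h(\alpha R)]+O(1),\tag{9}$$
so that $d=\varepsilon$. There also $d'=(4-\gamma)q/3+\varepsilon$ and $G_\gamma'=-Kd'/d^2+O(R^C)$.

All zeros at large $R$ are therefore crossed in the same direction, so $G_\gamma$ eventually has a fixed sign. If eventually $w<2q/R$, then $f\ge c/R$, which is false. If eventually $w>(m+2)q/R$, then $f\le CR^{-m-1}$, which is also false. This proves the first part of (8). Equation (9) now applies to the solution itself and gives the second part. Finally (7) gives $R^3f=B+\varepsilon$, so $B>0$.

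We turn to the hyperboloid, where $q\ge q(0)>0$. At large $s$ we have $\partial_zD_2\ge q/2$, so $D_2\ge q(z-\delta_2s)/2$. Positivity of $D_2$ at the bottom of its spectrum gives $E<3sq/8+\varepsilon$. Positivity of $D_0$ at $\Delta=25s/48$ then gives
$$18w\Delta-3q\ \ge\ 3q-2E/\Delta+\varepsilon\ \ge\ \big(3-\tfrac{36}{25}\big)q+\varepsilon$$
at that point. The left side increases with $\Delta$, so $D_0\ge q(z-\delta_0s)$. Because $\nu_j$ vanishes like a square root at threshold, these bounds make every trace exponentially small. Hence $E=\varepsilon$, and integration gives
$$f=As^2+\varepsilon,\qquad q=2As+\varepsilon.\tag{10}$$
Here $A>0$, since $f\ge f(0)$.

To control $w$, let $G_\pm$ be $F$ evaluated with $w$ replaced by $(1\pm s^{-b})q/s$. At a zero, $\dot G_\pm=-2\dot E+\varepsilon=\pm2qs^{-b}+\varepsilon$, so again these functions eventually have fixed signs. If $w$ stayed outside the range between the two trial values, $\dot E$ would have one sign and $|\dot E|>qs^{-b}$. This contradicts $E=\varepsilon$, and thus
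$$w=2A\,[1+O(s^{-b})].\tag{11}$$

## 5 Existence of a global solution

### 5.1 Choice of cutoffs and normal form

Let $L$ be sufficiently large, depending on $a$, $b$ and $\alpha$, and take
$$|\ln c_T-a(\delta_2L)^b|<1,\quad|\ln c_{\bar h}-a(\delta_0L)^b|<1,\quad|\ln c_V-a(L/2)^b|<1,\quad0<c_{S_1},c_{S_2}<1.\tag{12}$$
The first three cutoffs switch off at $Z=\delta_2L$, $\delta_0L$ and $L/2$ respectively. More precisely, for fixed $\kappa>0$ they exceed $e^{cL^b}$ when $z\le(1-\kappa)Z$, and are below $e^{-cz^b}$ when $z\ge(1+\kappa)Z$. On the hyperboloid the vector trace thus dies out at $s=0.96L$, just before the two physical traces die out together at $s=L$.

Put $M=L^{b+2}$ and $s_1=(1-\eta)L$, where $\eta\le1/100$ will be fixed independently of $L$. In this section $o(1)$ refers to $L\to\infty$. Up to $s_1$ we work in the region
$$\mathcal B=\{s\le s_1,\ \ 0<f\le L^{b+6},\ \ 0\le q\le L^{b+6}\}.$$
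Set $T_j=+\infty$ whenever $D_j$ fails to be positive on the spectrum.

With this convention, $F$ is continuous from $\mathcal B\times\{w>0\}$ to $(-\infty,\infty]$. Only the points where $F=\infty$ need an argument. For $0\le s\le s_1$, the cutoffs at the bottom of the continuous spectra are exponentially large in $L$, whereas $P_j\ge-CL^{b+7}$. Positivity can therefore fail only at a discrete level or in the interior of a continuous spectrum. In either case, replacing $D_j$ by $\max(D_j,\kappa)$ gives a continuous lower bound on $F$ that diverges at that point as $\kappa\to0$. This proves continuity.

Where it is finite, $F$ is continuously differentiable in $(f,q,w)$, with $F_w<0$. It is infinite for small $w$. Define
$$H(s,f,q)=-\lim_{w\to\infty}F=2E-J-T_2-T_0^{(1)},$$
where $T_0^{(1)}$ is the $n=1$ term of $T_0$ on the sphere, and zero otherwise. This function is likewise continuous, with values in $[-\infty,\infty)$. The equation $F=0$ has a root $w=\Phi(s,f,q)$ exactly when $H>0$, and the root is unique. Put $\Phi=\infty$ otherwise.

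We need three further facts.

- For each $W>0$, $\min(\Phi,W)$ is continuous, and locally Lipschitz in $(f,q)$. This follows from the implicit function theorem.
- Where finite, $H$ is strictly concave in $q$, because each denominator is affine in $q$.
- Locally uniformly, $T_0-T_0^{(1)}\ge c/(1+w)$. Hence, where $H>0$,
$$1+\Phi\ge c/H.\tag{13}$$

The $S_1$ term in $J$ is bounded uniformly in $R$ and $L$, since $\Delta+R/3\ge cz$. Also $J\ge-CM$ for $s\ge0$. For $0.97L\le s\le0.98L$ we have $J=o(1)$, while tensor modes with $z\le0.99\,\delta_2L$ have $\rho_2/D_2=1+o(1)$. So there is a $c_0>0$, independent of $\eta$ and $L$, such that in $\mathcal B$
$$T_2+J\ge2c_0M\qquad\text{for }0.97L\le s\le0.98L.\tag{14}$$

### 5.2 A barrier

Let $\ell=1-s/6$ for $s\le0$ and $\ell=1+5s/9$ for $s\ge0$. Consider the surfaces in $\mathcal B$ given by
$$q\ell=\max(f,\ell^{-6})\quad(s\le0),\qquad\qquad q\ell=f\ge1\quad(s\ge0).\tag{15}$$
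A curve with $\dot f=q$ is tangent to them when $\dot q=\bar w:=(1-\dot\ell)q/\ell$. We shall prove that on (15), with $w=\bar w$,
$$T_2+T_0+J\le CM\quad(s\le s_1),\qquad\qquad T_2+T_0+J<0\quad(s\le L/2).\tag{16}$$

We start with the Hessians. For tensors, $P_2\ge q(\Delta+s/2-\ell)\ge q(z/5-1)$. For scalars on the hyperboloid,
$$P_0=q\big(4\Delta^2/\ell+2\ell-3\Delta-s\big)\ge q\Delta\big(2\sqrt8-3-\tfrac{48}{25}\big)>qz/5.$$
For scalars on the sphere, $P_0\ge q(9\Delta^2/\ell-3\Delta+R)$. This is at least $qz$ for $n=0,1$. For higher $n$ it is at least $q(3\Delta+R-\ell)\ge q(z-1)$.

Thus in every case $P_j\ge q(z/5-1)$, with $\ell^{-7}\le q\le L^{b+6}$. It follows that $0<\rho_j/D_j\le1+o(1)$. Since $\delta_0<\delta_2<1/5$, the modes with $z>L/5$ contribute $o(1)$, by (5). Therefore
$$T_2+T_0\le(1+o(1))\sum_{j=0,2}\big\langle(2+h)\mathbf 1_{z\le L/5}\big\rangle_j+o(1).\tag{17}$$
This gives the first part of (16). For the second part, note that each vector mode with $z\le0.48L$ enters $J$ with weight $-(1-o(1))(1+h)$.

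Take first $0\le s\le L/2$, and keep only the vector modes with $L/3\le z\le0.48L$. Their $\tanh$ factor exceeds $0.99$. Use $z^{b-1}\le(L/5)^{b-1}$ in (17), and the reverse inequality for these vector modes. In units of $ab\,5^{1-b}M/16\pi^2$, and up to $o(1)$, the positive terms are then at most
$$\int_0^{1/5}x\big[5(x+\tfrac16)+(x+\tfrac1{96})\big]dx<0.033,$$
while the vector term has magnitude at least
$$0.99\int_{1/3}^{0.48}3x(x-\tfrac16)\,dx>0.043.$$
The sum is therefore negative.

On the sphere, let $N$ be the largest integer with $N(N+3)R/12\le L/5$. The modes in (17) have $n\le N$. Suppose that $N\ge2$, put $x=N+2$, and define
$$Q_N=\sum_{n=1}^N\tfrac12n(n+3)(2n+3)=\tfrac14(x^2-1)(x^2-4).$$
The tensor and scalar multiplicities at a level $n\ge2$ add up to $(2n+3)(n^2+3n-3)$. Hence (17) contains at most $2Q_N$ modes. They all lie below the vector eigenvalue at level $N+1$, which is $z_*=N(N+5)R/12\ge7L/45$.

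Define $N'$ by $N'+2=\lceil4x/3\rceil$. Since $x\ge4$,
$$(N'-1)(N'+4)\le\tfrac19(16x^2+4x-56)\le\tfrac{12}5N(N+3).$$
The vector levels $N+1,\dots,N'$ therefore lie in $[z_*,0.48L]$. The number of modes they contain is
$$Q_{N'}-Q_N\ge\big[(4/3)^4-1\big]Q_N=\tfrac{175}{81}Q_N.$$
Now $175/81>2$, $h(z_*)\ge cL^b$ and $R^2Q_N\ge cL^2$. The sum of the traces is thus at most $-cM$.

If $N\le1$, then $R>6L/25$, and only the scalars with $n=0,1$ can occur in (17). The $n=1$ $S_2$ term consists of five modes with weight exactly $-(2+h(\alpha R))$. If $\alpha R>L/5$, these outweigh the only possible positive term, the single $n=0$ mode. Otherwise they offset the $n=1$ scalars. In that case $R<3L/5$, so the 35 vector modes at $z=R/2$ outweigh the $n=0$ mode. This completes the proof of (16).

### 5.3 The region $s\ge s_1$

Here we use $(s,q,E)$ as variables and write $w=\gamma q/s$. Suppose that
$$sq\ge c_0M/2,\qquad|E|\le sq/10,\qquad\tfrac34\le\gamma\le\tfrac54.$$
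Then
$$P_2\ge\tfrac12qz,\qquad P_0\ge\frac{q\Delta^2}s\Big[\tfrac{27}4-\tfrac{144}{25}-\tfrac1{10}\big(\tfrac{48}{25}\big)^2\Big]\ge\frac{q\Delta^2}{2s}.$$
In each of the five traces, the unregularised denominator $P$ thus satisfies $P\ge1$ and, at fixed $z$ and $\gamma$, $|sP_s|+|qP_q|+|sqP_E|\le CP$. The density vanishes at threshold and obeys
$$\nu_j+|s\,\partial_s\nu_j|\le Cz^{3/2}(z-\delta_js)^{-1/2}.$$

Modes with $z>(1+\eta)\delta_jL$ contribute $o(1)$. The remaining range of $z$ has length at most $2\eta\delta_jL$. Hence $\tau=T_2+T_0+J$ satisfies
$$|\tau|+|s\tau_s|+|q\tau_q|+|sq\tau_E|\le C\sqrt\eta\,M+o(1),\tag{18}$$
with $C$ independent of $\eta$. We now fix $\eta$ so that, for large $L$, the right side is below $c_0M/200\le sq/100$.

The equation $2E=\tau$ then has a unique solution $E=E_\gamma(s,q)$, which decreases with $\gamma$ and is $O(M)$. In the tube
$$E_{5/4}(s,q)\le E\le E_{3/4}(s,q),\tag{19}$$
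the fixed point equation is a regular ODE with $\frac34\le sw/q\le\frac54$. Its solutions continue for as long as they remain in the tube.

On the two boundaries, (18) gives $|dE_\gamma/ds|<q/100$, whereas $\dot E=(1-\gamma)q=\pm q/4$. A solution that reaches either boundary therefore leaves the tube transversally.

### 5.4 Shooting

Fix $L$ and let $W$ be large. For $s\le s_1$ we solve the capped system
$$\dot f=q,\qquad\dot q=\min(\Phi,W),\tag{20}$$
starting at $s=-W$ with $f=q\ell=\beta\ge\ell^{-6}$.

On the surfaces (15) we have $E>0$. By (16), $F(\bar w)<0$ there when $s\le L/2$, so $\Phi<\bar w$. Solutions thus cannot cross these surfaces towards larger $q$.

In particular, on the sphere the inequality $f\le\ell^{-6}$ is preserved as $s$ increases. The smallest $\beta$ therefore gives $f(0)\le1$, while $f\ge\beta$ in general. By continuity, there is a closed interval $I$ of values of $\beta$ on which $2\le f(0)\le L^{b+3}$, with both bounds attained. For $\beta\in I$ we have $f>\ell^{-6}$ on the sphere, and $q\ell\le f$ up to $s=L/2$. Consequently
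$$f(L/2)\le L^2f(0).\tag{21}$$

Beyond $L/2$ we stop a solution if $E$ reaches $-L^{b+3}$. At that value $H<0$, so $\dot E=q-sW<0$ and the crossing is transversal. Until then, $d(f/s^2)/ds=-E/s^3$ gives $f\le4f(L/2)+2L^{b+3}$. Since $q=(2f-E)/s$, the solution stays inside $\mathcal B$.

Suppose that $E<c_0M$ at $s=0.97L$. Then (14) gives $H<0$, so $E$ falls at a rate of order $LW$, and the solution is stopped before $0.98L$. Any solution that reaches $s_1$ therefore has $2f\ge c_0M$. At $s_1$ it has either $E>sq/10$, or $sq>c_0M/2$, in which case (19) is defined. If it lies in the tube, we continue it with the exact equation.

Call $\beta$ *low* if its solution is stopped, lies below the tube at $s_1$, or leaves through the lower boundary. Call $\beta$ *high* if at $s_1$ the solution has $E>sq/10$ or lies above the tube, or if it leaves through the upper boundary. These two sets are disjoint. They are open in $I$, by continuous dependence and transversality.

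Neither set is empty. If $f(0)=2$, convexity and (21) give, for $L/2\le s\le s_1$,
$$E(s)\le2f(L/2)+(s-L)\,q(s)\le4L^2<c_0M,$$
so this solution is low. If $f(0)=L^{b+3}$, then $E\ge f/5\gg M$ on (15), and the first bound in (16) extends the barrier up to $s_1$. There $E\ge q(2\ell-s)>sq/9$, so this solution is high.

Since $I$ is connected, some $\beta$ is neither low nor high. Its solution $(f_W,q_W)$ stays in the tube for all $s\ge s_1$.

### 5.5 Removing the cap

Let $W\to\infty$. The $q_W$ are increasing and locally uniformly bounded. By Helly's theorem, along a subsequence $q_W\to q$ pointwise and $f_W\to f$ locally uniformly. The limit obeys $f\ge\ell^{-6}$ on the sphere. For $s\ge s_1$ it solves the exact equation in the tube, and in particular $H>0$ at $s_1$. It remains to treat $s<s_1$.

First, $H\ge0$ at every point where $q$ is continuous. Otherwise $\dot q_W=W$ on a fixed interval, contradicting the bounds. By continuity of $H$, the same inequality holds at both one-sided limits of $q$ everywhere.

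Second, $q$ has no jumps, including at $s_1$. At the midpoint of a jump, strict concavity would give $H>0$. Then $\Phi$ would be bounded nearby, and $q_W$ could not cross that neighbourhood in vanishing time.

Third, $H$ has no zeros along the limit. Suppose it vanishes at $(s_0,f_0,q_0)$. By (13) and Fatou's lemma, near $s_0$,
$$q(s'')-q(s')\ge\int_{s'}^{s''}\big(c/H-1\big)\,ds.\tag{22}$$
Hence $(q-q_0)/(s-s_0)\to\infty$ from both sides. At fixed $q$, the function $H$ changes by $O(|s-s_0|)$; when $s_0=0$ this uses (6). Along the limit we thus have $H=H_q\,(q-q_0)+o(|q-q_0|)$.

Since $H\ge0$ on both sides of $s_0$, we must have $H_q=0$. Concavity now gives $H(s_0,f_0,\cdot)\le0$, so $H\le C|s-s_0|$ along the limit. The integral in (22) then diverges, which is a contradiction.

Thus $H>0$ throughout, and we can pass to the limit in (20) to get $\dot q=\Phi$. So $f$ is a positive $C^2$ fixed point on the whole line. Because $f\ge(1+R/6)^{-6}$ on the sphere, sec. 4.2 yields (1) with $A,B>0$. This proves statement 1.

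Some restriction on the amplitudes is necessary. For $b=1$, a positive fixed point obeys $J(0)<4f(0)<8c_T/a$, which is impossible when $c_{S_1}$ is large enough.

## 6 Eigenoperators

Let $f$ be any fixed point satisfying (1). It is positive, by sec. 4.1. Substituting $f+\epsilon\,v\,e^{-\theta t}$ into the flow and setting $\lambda=4-\theta$ gives
$$\mathcal Lv:=-a_2v''+a_1v'+a_0v=\lambda v.\tag{23}$$
With $k_j=(2+h)\rho_j/D_j^2$, the coefficients are
$$a_2=9\langle k_0\Delta^2\rangle_0,\qquad a_1=2R+\langle k_2(\Delta-\tfrac R2)\rangle_2-\langle k_0(3\Delta-R)\rangle_0,\qquad a_0=\langle k_2\rangle_2-2\langle k_0\rangle_0.$$
The signs of the tensor term in $a_1$ and the scalar term in $a_0$ differ from those printed in ref. [10]. They agree with the flat space expressions (2.21) and (2.22) of ref. [9]. As in refs. [8–10], eigenoperators are the solutions that are square integrable with weight $\omega=a_2^{-1}\exp(-\int a_1/a_2)$.

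### 6.1 Asymptotic analysis

On the hyperboloid, (10) and (11) give $a_1=2R+\varepsilon$, $a_0=\varepsilon$ and $D_0=6A\Delta(3\Delta-s)[1+O(s^{-b})]$. Applying Laplace's method at the threshold in (4),
$$a_2=\bar a_2\,[1+O(1/u)],\qquad\bar a_2=C\,s^{1-b/2}e^{-u},\qquad u=a(\delta_0s)^b,\tag{24}$$
in agreement with ref. [9].

On the sphere, (8) shows that all the scalar traces in the $a_i$ are exponentially small, while the $n=2$ tensor term is exponentially large. Bounding $a_2$ below by its $n=0$ term, and using $\alpha-\frac13<\frac3{16}$, we find at large $R$
$$a_1>0,\qquad a_0\ge c\,e^{a(5R/6)^b},\qquad a_2\ge c\,e^{-a(3R/16)^b}.\tag{25}$$

### 6.2 Sturm-Liouville theory

Both ends are in the limit point case. To see this, take $\lambda<\inf a_0$ and work outwards in $x=|R|$. The solution with $v=0$ and $a_2\omega v_x=1$ at some point obeys $v\ge Y:=\int dx/(a_2\omega)$. Since $a_2$ is bounded, $\int\omega v^2\ge c\int Y^2/Y_x$. The last integral diverges by the Cauchy-Schwarz inequality, because $\int^\infty Y_x/Y^2$ converges.

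Thus $\mathcal L$ is self-adjoint without further boundary conditions, and its eigenvalues are simple. We use the oscillation theorem [17, ch. 14]. It says that if a real solution of (23) has finitely many zeros, then the spectrum below $\lambda$ consists of finitely many eigenvalues, and their number $\mathcal N(\lambda)$ differs from the number of zeros by a bounded amount.

To count zeros, put $y=v_x/v$. Then
$$-y_x=y^2-py+Q,\qquad p=\mathrm{sgn}(R)\,\frac{a_1}{a_2},\qquad Q=\frac{\lambda-a_0}{a_2}.\tag{26}$$
A fixed compact interval contains $O(\sqrt\lambda)$ zeros. At large $x$ we have $p>0$. After a zero, $y$ then needs a distance of at least $\pi/(2\sqrt{\max Q})$ to fall from $+\infty$ to $0$. This bounds the spacing of zeros from below.

On the sphere, (25) gives $a_0>\lambda$ beyond a point where $a(5R/6)^b=\ln\lambda+O(1)$. There is at most one zero beyond that point. Before it, $1/a_2\le C\lambda^{1/4}$, since $(9/40)^b<1/4$. The sphere therefore contributes only $O(\lambda^{5/8}\ln\lambda)$ zeros.

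On the hyperboloid, put $\xi=s/\sqrt{\lambda\bar a_2}$ and $\zeta=1/\ln\lambda$. The region $u\le\frac12\ln\lambda$ contains at most $\lambda^{3/4+o(1)}$ zeros, by the spacing bound. In the region $\xi\ge2$,
$$\mathcal Ls^\lambda\ge\lambda\big(2-\xi^{-2}-o(1)\big)s^\lambda>\lambda s^\lambda,$$
so Sturm comparison allows at most one zero there.

Divide the remaining region into $O(\ln^2\lambda)$ intervals, on each of which $u$ changes by at most $\zeta$. Let a star denote the value at one point of such an interval. By (24), equation (26) becomes
$$-y_x=[1+O(\zeta)]\,\Big[(y-p_*/2)^2+Q_*\big(1-\xi_*^2+O(\zeta)\big)\Big].$$
Comparison with constant coefficient equations bounds the number of zeros in each interval from above and below, up to $O(1)$. Up to factors $1+O(\zeta)$, we have $\sqrt Q=\lambda\xi/s$ and $ds/s=2\,d\xi/(bu\xi)$. Summing over the intervals gives
$$\mathcal N(\lambda)=[1+O(\zeta)]\,\frac{2\lambda}{\pi b}\int\sqrt{\big(1-\xi^2+O(\zeta)\big)_+}\ \frac{d\xi}u,$$
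where the integral runs from $\xi=\lambda^{-1/4+o(1)}$ to $2$.

By (24), the value of $u$ at $\xi=1$ is
$$u_\lambda=\ln\lambda-\big(\tfrac12+\tfrac1b\big)\ln\ln\lambda+O(1),$$
and elsewhere $u=u_\lambda+O(1+|\ln\xi|)$. Hence
$$\mathcal N(\lambda)=\frac{\lambda}{2b\,u_\lambda}\,\big[1+O(1/\ln\lambda)\big].\tag{27}$$
The spectrum is therefore discrete and bounded below, so only finitely many operators are relevant. Inverting (27) gives
$$\lambda_n=2b\,n\Big[\ln n+\big(\tfrac12-\tfrac1b\big)\ln\ln n+O(1)\Big],$$
which is (2).

Finally, take the trial function $v=s^2$ for $s>0$ and $v=0$ otherwise. For $s>0$,
$$\mathcal Lv=4v-2s\langle k_2\Delta\rangle_2-6\langle k_0\Delta(3\Delta-s)\rangle_0<4v.$$
The variational principle gives $\lambda_0<4$, so at least one operator is relevant. This completes the proof of statement 3.

The factor of two relative to refs. [9,10] arises because only the hyperboloid contributes to (27) at leading order. A similar doubling occurs in $O(N)$ scalar theory [11]. Both displayed terms in (2) are independent of $a$, $\alpha$, the amplitudes and the choice of fixed point. The dependence on $b$, which refs. [9,10] trace to the single-metric approximation, remains.

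We have proved existence only for the amplitudes (12), three of which are large. We have not shown that the fixed point is unique, determined the exact number of relevant operators, or examined whether any of them are redundant [18]. Formula (2) does not cover possible fixed points with $B=0$.
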